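\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Pickrell's Hankel and Toeplitz formulas]{Elementary Proofs of Pickrell's Hankel Integral\\ and Toeplitz Determinant Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E67; 47B35; 15A15}

\begin{abstract}
In [Pickrell D., \emph{SIGMA} \textbf{4} (2008), 069], the structure theory of Kac--Moody groups is used to evaluate a family of integrals of Hankel determinants, with critical exponent $2-1/n$, and to factor the Toeplitz determinant of an $SU(2)$ loop. We derive the integral formula from one $2\times2$ Schur complement, and the factorization from Cramer's rule and the classical scalar case.
\end{abstract}

\maketitle

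\section{Introduction}

The aim of this paper is to give short proofs of the two theorems stated in the introduction of \cite{P1}. They arise there from a study of Poisson structures on loop spaces. Their statements, however, involve only determinants, and we will see that the same can be true of their proofs.

Suppose that $x_1,\dots,x_n\in\mathbb C$. For $1\le j\le n$ set
\[
T_j=\begin{pmatrix}
x_n&0&\cdots&0\\
x_{n-1}&x_n&\ddots&\vdots\\
\vdots&\ddots&\ddots&0\\
x_j&\cdots&x_{n-1}&x_n
\end{pmatrix},
\qquad D_j=\det(1+T_jT_j^*).
\]
Reversing the order of the rows turns $T_j$ into a Hankel matrix and does not change $D_j$. In the notation of \cite{P1}, $T_{l+1}=B\big(\sum_{i=1}^{n-l}x_{l+i}z^i\big)$ and $T_1=B_n(x)$. We write $d\lambda$ for Lebesgue measure.

Section~\ref{determinants} collects the standard facts about determinants that we use. In Section~\ref{hankelcase} we prove the main result.

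\begin{theorem}\label{hankel}
Given $p_1,\dots,p_n\in\mathbb C$, let
\[
s_k=kp_1+(k-1)p_2+\cdots+p_k-(2k-1),\qquad 1\le k\le n.
\]
The integral below converges absolutely if and only if $\operatorname{Re}s_k>0$ for every $k$, and in that case
\[
\int_{\mathbb C^n}\prod_{j=1}^nD_j^{-p_j}\,d\lambda(x)=\frac{\pi^n}{s_1s_2\cdots s_n}.
\]
In particular, for real $p$, the measure $\det(1+T_1T_1^*)^{-p}\,d\lambda(x)$ is finite if and only if $p>2-1/n$.
\end{theorem}

This is the first theorem of \cite{P1}, with the exponents numbered from $1$ on both sides and the region of convergence made explicit. For its role in the construction of conformally invariant measures, see \cite{P3}.

The proof in \cite{P1} parameterizes a Schubert cell by root subgroups, following Lu \cite{Lu}. It evaluates highest weight matrix coefficients on the cell, identifies them with the $D_j$, and analyzes a nonlinear recursion for the $x_j$. The sequel \cite{P2} treats the parameterization without Lie theory, but quotes the product formula for the determinants from \cite{P1}. Our proof involves no loops. We complete the square in the corner entry $x_j$ of $T_j$, and this gives the product formula and the Jacobian together.

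The closest precedent for this step is Neretin's evaluation of Hua type integrals on flag spaces \cite{N}. His Lemma~2.3 uses the Desnanot--Jacobi identity to describe a Gram determinant as a quadratic function of a corner entry, in terms of three smaller determinants. Our Lemma~\ref{corner} is an identity of the same type. What we add is the observation that for $T_j$ the three smaller determinants are $D_{j+1}$, $D_{j+1}$ and $D_{j+2}$, so that the recursion closes. The block matrix in our proof also occurs, up to signs, in algorithms for inverting the $SU(2)$ nonlinear Fourier transform; see Ni and Ying \cite{NY}.

In Section~\ref{toeplitzcase} we turn to the second theorem of \cite{P1}. For $j\in\mathbb Z$ and $\zeta\in\mathbb C$ define a loop in $SU(2)$ by
\[
k_j(\zeta)=a(\zeta)\begin{pmatrix}1&\zeta z^{-j}\\-\bar\zeta z^j&1\end{pmatrix},
\qquad a(\zeta)=(1+|\zeta|^2)^{-1/2},\qquad z\in S^1.
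\]

\begin{theorem}\label{toeplitz}
Suppose that $\eta_0,\dots,\eta_n,\zeta_1,\dots,\zeta_n\in\mathbb C$, and that $\chi=\sum_{j\in\mathbb Z}\chi_jz^j$ satisfies $\chi_{-j}=-\bar\chi_j$ and $\sum|j||\chi_j|^2<\infty$. Let
\begin{equation}\label{loop}
g=k_0(\eta_0)k_{-1}(\eta_1)\cdots k_{-n}(\eta_n)
\begin{pmatrix}e^{\chi}&0\\0&e^{-\chi}\end{pmatrix}
k_n(\zeta_n)\cdots k_1(\zeta_1),
\end{equation}
and let $A(g)$ be the block Toeplitz operator with symbol $g$. Then
\[
\det\big(A(g)A(g)^*\big)=\prod_{j=1}^na(\eta_j)^{2j}a(\zeta_j)^{2j}\prod_{j\in\mathbb Z}e^{-|j||\chi_j|^2}.
\]
\end{theorem}

In \cite{P1} this is obtained by lifting triangular factorizations to the Kac--Moody central extension. It is extended to other compact groups in \cite{PP} and to $SL(2,\mathbb C)$ in \cite{BP1}, and a factorization of the operator $A(g)$ itself is discussed in \cite{BP2}. We borrow two ideas from \cite{P1,P2}: conjugation by $\diag(1,z)$ shifts the parameters, and certain columns of the factors in \eqref{loop} are holomorphic. The formula for the ratio of the shifted and unshifted determinants is also known \cite{P1,BP2}. We prove that formula first, by exhibiting a single vector, and then iterate it to remove all the $\eta_j$ and $\zeta_j$. What remains is the classical scalar formula \cite[Theorem~7.1]{W}, whose short proof is recalled in Appendix~\ref{appendix}.

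The two proofs are independent of each other, and neither uses a result of \cite{P1}. We do not discuss the Poisson geometry or the infinite products considered in that paper.

\section{Determinants}\label{determinants}

This section fixes notation and records some familiar identities. The determinant of an empty matrix is $1$. If $N$ is invertible, then Schur's formula states that
\begin{equation}\label{schur}
\det\begin{pmatrix}P&Q\\R&N\end{pmatrix}=\det N\,\det\big(P-QN^{-1}R\big).
\end{equation}
The matrix $P-QN^{-1}R$ is the Schur complement of $N$. By permuting indices, the formula applies to any invertible principal submatrix $N$.

For a $\mu\times\nu$ matrix $X$, let $D(X)=\det(1+XX^*)=\det(1+X^*X)\ge1$. Deleting a zero row or a zero column of $X$ does not change $D(X)$. By \eqref{schur}, the Hermitian matrix
\begin{equation}\label{double}
M(X)=\begin{pmatrix}1_\nu&X^*\\X&-1_\mu\end{pmatrix}
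\qquad\text{satisfies}\qquad \det M(X)=(-1)^\mu D(X).
\end{equation}

Nothing more is needed for Theorem~\ref{hankel}. For Theorem~\ref{toeplitz} we also use the Fredholm determinant of operators of the form $1+\text{trace class}$. It is multiplicative, and continuous in the trace norm \cite[Chapter~3]{S}. Cramer's rule takes the following form.

\begin{lemma}\label{cramer}
Let $X$ be a bounded operator on a Hilbert space, with $X^*X-1$ of trace class. Let $e$ be a unit vector, and let $Y$ be the compression of $X$ to $e^\perp$. If $Xf=\alpha e$, then
\[
|\alpha|^2\det(Y^*Y)=|\langle f,e\rangle|^2\det(X^*X).
\]
\end{lemma}

\begin{proof}
Let $F$ be the operator that sends $e$ to $f$ and is the identity on $e^\perp$. Relative to $\mathbb Ce\oplus e^\perp$,
\[
XF=\begin{pmatrix}\alpha&*\\0&Y\end{pmatrix}=\begin{pmatrix}1&0\\0&Y\end{pmatrix}G,
\qquad G=\begin{pmatrix}\alpha&*\\0&1\end{pmatrix}.
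\]
The operators $F-1$, $G-1$ and $X-(1\oplus Y)$ have finite rank, and $\det F=\langle f,e\rangle$, $\det G=\alpha$. Now take determinants in $F^*X^*XF=G^*(1\oplus Y^*Y)G$.
\end{proof}

\section{The Hankel case}\label{hankelcase}

We set $D_{n+1}=D_{n+2}=1$, and $r_j=D_{j+1}/D_{j+2}$ for $0\le j\le n$. Thus $r_n=1$, and $r_j$ is a smooth positive function of $x_{j+1},\dots,x_n$.

\begin{lemma}\label{corner}
For $1\le j\le n$ there is a smooth function $m_j$ of $x_{j+1},\dots,x_n$ such that
\[
D_j=D_{j+2}\big(r_j^2+|x_j-m_j|^2\big).
\]
\end{lemma}

\begin{proof}
Deleting from $T_j$ the last row, the first column, or both, leaves respectively
\[
T'=\begin{pmatrix}T_{j+1}&0\end{pmatrix},\qquad
T''=\begin{pmatrix}0\\T_{j+1}\end{pmatrix},\qquad
S=\begin{pmatrix}0&0\\T_{j+2}&0\end{pmatrix}.
\]
(For $j=n-1$, $S$ is the $1\times1$ zero matrix; for $j=n$ all three are empty.) Hence $D(T')=D(T'')=D_{j+1}$ and $D(S)=D_{j+2}$.

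Deleting from $M(T_j)$ the last row and column, the first row and column, or both pairs, leaves respectively $M(T')$, $M(T'')$ and $M(S)$. The last of these is invertible, by \eqref{double}. The variable $x_j$ enters $M(T_j)$ only as the lower left entry and, conjugated, as the upper right entry. So the Schur complement of $M(S)$ in $M(T_j)$ is a Hermitian matrix
\[
\Sigma=\begin{pmatrix}\sigma_1&\overline{x_j-m_j}\\x_j-m_j&\sigma_2\end{pmatrix},
\]
with $m_j$ a smooth function of $x_{j+1},\dots,x_n$. Its diagonal entries are the Schur complements of $M(S)$ in $M(T')$ and in $M(T'')$. By \eqref{schur} and \eqref{double},
\begin{gather*}
\sigma_1=\frac{\det M(T')}{\det M(S)}=r_j,\qquad
\sigma_2=\frac{\det M(T'')}{\det M(S)}=-r_j,\\
\det\Sigma=\frac{\det M(T_j)}{\det M(S)}=-\frac{D_j}{D_{j+2}}.
\end{gather*}
Comparing with $\det\Sigma=\sigma_1\sigma_2-|x_j-m_j|^2$ gives the lemma.
\end{proof}

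\begin{theorem}\label{coordinates}
Let $\zeta_j=(x_j-m_j)/r_j$ for $1\le j\le n$.

{\rm (a)} The map $x\mapsto\zeta$ is a diffeomorphism of $\mathbb C^n$.

{\rm (b)} $D_j=\prod_{k=j}^n(1+|\zeta_k|^2)^{k-j+1}$.

{\rm (c)} $d\lambda(x)=\prod_{k=1}^n(1+|\zeta_k|^2)^{2(k-1)}\,d\lambda(\zeta)$.
\end{theorem}

\begin{proof}
Since $m_j$ and $r_j$ depend only on $x_{j+1},\dots,x_n$, the equations $x_j=m_j+r_j\zeta_j$ determine $x_n,x_{n-1},\dots,x_1$ in turn as smooth functions of $\zeta$. This proves (a). It also shows that the real Jacobian matrix $\partial x/\partial\zeta$ is block triangular, with determinant $r_1^2\cdots r_n^2$.

Dividing the identity in Lemma~\ref{corner} by $D_{j+1}$ gives $r_{j-1}=r_j(1+|\zeta_j|^2)$. Therefore
\[
r_j=\prod_{k>j}(1+|\zeta_k|^2),\qquad 0\le j\le n.
\]
Substituting this in $D_j=r_{j-1}r_j\cdots r_{n-1}$ gives (b), and substituting it in the Jacobian gives (c).
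\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}]
By Theorem~\ref{coordinates},
\[
\prod_{j=1}^nD_j^{-p_j}\,d\lambda(x)=\prod_{k=1}^n(1+|\zeta_k|^2)^{-1-s_k}\,d\lambda(\zeta_k).
\]
The integral of the $k$th factor is $\pi\int_0^\infty(1+t)^{-1-s_k}\,dt$. It converges absolutely exactly when $\operatorname{Re}s_k>0$, and then equals $\pi/s_k$. For the last assertion take $p_1=p$ and $p_2=\cdots=p_n=0$. Then $s_k>0$ means $p>2-1/k$, and the strongest of these conditions is the one with $k=n$.
\end{proof}

\section{The Toeplitz case}\label{toeplitzcase}

Let $\mathcal H_+\subset L^2(S^1,\mathbb C^2)$ be the Hardy space, $P_+$ the orthogonal projection onto it, and $e\in\mathcal H_+$ the constant function $\binom01$. The Toeplitz operator $A(g)$ is the compression to $\mathcal H_+$ of multiplication by $g$. For a unitary loop $g=\sum g_jz^j$ we have $A(g)^*=A(g^{-1})$ and
\begin{equation}\label{hs}
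A(g)A(g)^*=1-KK^*,\qquad K=P_+g(1-P_+),\qquad \tr KK^*=\sum_{j>0}j\tr g_jg_j^*.
\end{equation}
So $\tau(g)=\det(A(g)A(g)^*)$ is defined whenever the last sum is finite. It does not change if $g$ is multiplied on either side by a constant unitary matrix.

In this section $\chi$ is a fixed trigonometric polynomial; the routine passage to general $\chi$ is carried out in Appendix~\ref{appendix}. Write $\chi=\chi_-+\chi_0+\chi_+$ according to the sign of the exponent. Since $k_j(0)=1$, we may regard $\eta=(\eta_0,\eta_1,\dots)$ and $\zeta=(\zeta_1,\zeta_2,\dots)$ as arbitrary finitely supported sequences. We write \eqref{loop} as
\[
g(\eta,\zeta)=u\Lambda v,\qquad \Lambda=\diag(e^\chi,e^{-\chi}),
\]
where $u$ is the product of the $\eta$ factors and $v$ is the product of the $\zeta$ factors.

\begin{lemma}\label{shift}
Let $\eta'=(0,\eta_0,\eta_1,\dots)$ and $\zeta'=(\zeta_2,\zeta_3,\dots)$. Then
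\[
\tau\big(g(\eta',\zeta')\big)\prod_{j\ge1}a(\zeta_j)^2=\tau\big(g(\eta,\zeta)\big)\prod_{j\ge0}a(\eta_j)^2.
\]
\end{lemma}

\begin{proof}
Let $g=g(\eta,\zeta)$ and $w=\diag(1,z)$. Multiplication by $w$ maps $\mathcal H_+$ isometrically onto $\mathcal H_+\ominus\mathbb Ce$. Hence the compression of $A(g)$ to $e^\perp$ is unitarily equivalent to $A(w^{-1}gw)$. Since $w^{-1}k_j(\cdot)w=k_{j-1}(\cdot)$,
\[
w^{-1}gw=g(\eta',\zeta')\,k_0(\zeta_1),
\]
and the last factor is constant. By Lemma~\ref{cramer}, applied to $X=A(g)^*$, it is therefore enough to find $f\in\mathcal H_+$ with
\begin{equation}\label{vector}
\langle f,e\rangle=\prod_{j\ge0}a(\eta_j),\qquad
A(g)^*f=e^{\chi_0}\prod_{j\ge1}a(\zeta_j)\,e.
\end{equation}
(Note that $|e^{\chi_0}|=1$.)

For polynomials $b$ and $d$,
\[
k_{-j}(\eta_j)\begin{pmatrix}z^{j+1}b\\d\end{pmatrix}
=a(\eta_j)\begin{pmatrix}z^j(zb+\eta_jd)\\d-\bar\eta_jzb\end{pmatrix}.
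\]
Starting from $b=0$, $d=1$ and descending in $j$, we find that $ue$ is a polynomial in $z$, whose second component at $z=0$ is $\prod_{j\ge0}a(\eta_j)$. The same induction, with $z^{-1}$ in place of $z$ and stopping at $j=1$, applies to $v^{-1}=k_1(-\zeta_1)\cdots k_n(-\zeta_n)$. It shows that $v^{-1}e$ is a polynomial in $z^{-1}$ with constant term $\prod_{j\ge1}a(\zeta_j)\,e$.

Take $f=e^{-\chi_+}ue$. This lies in $\mathcal H_+$ and satisfies the first equation in \eqref{vector}. Moreover
\[
g^{-1}f=e^{-\chi_+}v^{-1}\Lambda^{-1}e=e^{\chi_0}e^{\chi_-}v^{-1}e
\]
is a power series in $z^{-1}$. Applying $P_+$ extracts its constant term, which gives the second equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toeplitz}]
Let
\[
R(\eta,\zeta)=\tau\big(g(\eta,\zeta)\big)\prod_{j\ge1}a(\eta_j)^{-2j}a(\zeta_j)^{-2j}.
\]
This is independent of $\eta_0$, because $k_0(\eta_0)$ is constant. Lemma~\ref{shift} says that $R(\eta',\zeta')=R(\eta,\zeta)$. Finitely many applications of this identity reduce us to the case $\zeta=0$. In that case the two invariances give
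\[
R\big((\eta_0,\eta_1,\eta_2,\dots),0\big)=R\big((0,\eta_1,\eta_2,\dots),0\big)=R\big((\eta_1,\eta_2,\dots),0\big),
\]
and finitely many more steps reduce us to $\eta=0$. Thus $R(\eta,\zeta)=\tau(\Lambda)$. Finally, Lemma~\ref{scalar}, applied to the two diagonal entries of $\Lambda$, gives
\[
\tau(\Lambda)=\exp\Big(-2\sum_{j>0}j|\chi_j|^2\Big)=\prod_{j\in\mathbb Z}e^{-|j||\chi_j|^2}.\qedhere
\]
\end{proof}

\appendix

\section{Appendix}\label{appendix}

The two arguments in this appendix are standard, and are included to make the proof of Theorem~\ref{toeplitz} self-contained. The first is the derivation of the scalar formula \cite[Theorem~7.1]{W} from the Helton--Howe--Pincus commutator identity \cite{HH}. We write $\dot A$ for scalar Toeplitz operators.

\begin{lemma}\label{scalar}
For a trigonometric polynomial $\chi$,
\[
\det\big(\dot A(e^\chi)\dot A(e^{-\chi})\big)=\exp\Big(\sum_{j>0}j\chi_j\chi_{-j}\Big).
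\]
\end{lemma}

\begin{proof}
Let $X=\dot A(\chi_-)$ and $Y=\dot A(\chi_+)$. Since multiplication by $\chi_+$ preserves the Hardy space, and multiplication by $\chi_-$ preserves its complement, $\dot A(e^{\pm\chi})=e^{\pm\chi_0}e^{\pm X}e^{\pm Y}$. The operator in the lemma is therefore $W(1)$, where $W(t)=e^{tX}e^Ye^{-tX}e^{-Y}$.

For $i,j>0$ the commutator $[\dot A(z^{-i}),\dot A(z^j)]$ has finite rank and trace $j\delta_{ij}$. So $[X,Y]$ has finite rank and trace $\sum_{j>0}j\chi_j\chi_{-j}$. Now $W(0)=1$ and
\[
W'(t)W(t)^{-1}=e^{tX}\big(X-e^YXe^{-Y}\big)e^{-tX}
=\int_0^1e^{tX}e^{sY}[X,Y]e^{-sY}e^{-tX}\,ds.
\]
Hence $W(t)-1$ is of trace class and $\frac{d}{dt}\log\det W(t)=\tr[X,Y]$. Integrate from $0$ to $1$.
\end{proof}

It remains to remove the assumption that $\chi$ is a trigonometric polynomial. Let $W^{1/2}$ be the space of $\phi\in L^2(S^1)$ for which
\[
\sum_j|j||\phi_j|^2=\iint_{S^1\times S^1}\frac{|\phi(z)-\phi(z')|^2}{|z-z'|^2}\,\frac{|dz|}{2\pi}\frac{|dz'|}{2\pi}
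\]
is finite. Suppose that $\chi\in W^{1/2}$ is purely imaginary. The exponential function is $1$-Lipschitz on $i\mathbb R$, so $e^{\pm\chi}\in W^{1/2}$. Let $\chi^{(N)}$ be the symmetric Fourier partial sums of $\chi$. Then $\psi_N=\chi^{(N)}-\chi$ tends to $0$ in $W^{1/2}$ and, after passing to a subsequence, almost everywhere. The function $\phi_N=e^{\chi^{(N)}}-e^\chi=e^\chi(e^{\psi_N}-1)$ satisfies $|\phi_N|\le|\psi_N|$ and
\[
|\phi_N(z)-\phi_N(z')|\le|\psi_N(z)-\psi_N(z')|+\big|e^{\psi_N(z')}-1\big|\,|\chi(z)-\chi(z')|.
\]
By dominated convergence, $\phi_N\to0$ in $W^{1/2}$. The same holds with $-\chi$ in place of $\chi$.

Multiplication by a trigonometric polynomial is continuous on $W^{1/2}$, so the loops $u\diag(e^{\chi^{(N)}},e^{-\chi^{(N)}})v$ converge to $g$ in $W^{1/2}$. By \eqref{hs}, the corresponding operators $K$ converge in the Hilbert--Schmidt norm, and hence the determinants converge to $\tau(g)$. The right-hand side in Theorem~\ref{toeplitz} converges as well, so the theorem holds as stated.

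\end{document}
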